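\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\hh}{{\mathbf H^2}}
\newcommand{\bh}{\partial_\infty\hh}
\newcommand{\GT}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathsf T}
\newcommand{\Ell}{\mathsf L}
\newcommand{\pp}{\mathrm p}
\newcommand{\qq}{\mathrm q}
\newcommand{\one}{\mathbf 1}
\newcommand{\bOm}{\mathbf\Omega}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\renewcommand{\d}{\mathrm d}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
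\renewcommand{\geq}{\geqslant}

\title{Ghost brackets, step functions and Poisson stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bridgeman and Labourie expressed the Poisson bracket of length and correlation functions of Anosov representations of a surface group through a combinatorial \emph{ghost bracket}. We give a short proof of their formula, for all $\Theta$-decorations and all integrable currents. To a ghost polygon we attach a step function on the circle. The differential of a smoothing of this function, summed over the group, is the Hamiltonian vector field, and the ghost bracket comes out of the fundamental theorem of calculus. We also correct one clause of the original statement. The integral in the formula need not converge absolutely, and must in general be computed orbit by orbit. Under a moment condition we prove absolute convergence for all iterated brackets.
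\end{abstract}

\maketitle

\section*{Introduction}

Let $\Gamma$ be the fundamental group of a closed hyperbolic surface. Its character variety in $\mathsf{SL}(V)$ is symplectic \cite{AB,G84}, and Goldman \cite{G86} wrote the Poisson bracket of two trace functions as a sum over intersection points of curves. Wolpert's cosine formula \cite{W} is the corresponding statement for lengths on Teichm\"uller space.

An Anosov representation $\rho$ attaches a projector $\pp_g$ to every geodesic $g$ of $\hh$, closed or not, and this produces further functions. A geodesic current $\mu$ has a \emph{length function} $\Ell_\mu$. A cyclically ordered \emph{configuration} of geodesics $G=\lceil g_1,\ldots,g_n\rceil$ has a \emph{correlation function}
$$
\T_G(\rho)=\tr(\pp_{g_n}\cdots\pp_{g_1})\ .
$$
An equivariant family $w$ of linear combinations of configurations, parametrized by a measure space $(X,\mu)$, has an \emph{averaged correlation function} $\T_{w(\mu)}=\int_{X/\Gamma}\T_{w(x)}\,\d\mu(x)$, provided it is \emph{integrable}. We call both kinds of data \emph{currents}. For a geodesic current, $w$ is the identity and $\T_{w(\mu)}$ means $\Ell_\mu$. All definitions are in section \ref{sec:prelim}.

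The main theorem of Bridgeman and Labourie \cite{BL} computes the Poisson bracket of these functions from a combinatorial \emph{ghost bracket} $[G,H]$. Our purpose is to give a short proof of it. We write $\int^*$ for an integral computed orbit by orbit:
$$
\int^*_{(X\times Y)/\Gamma}F=\int_{X/\Gamma}\int_{Y/\Gamma}\Big(\sum_{\gamma\in\Gamma}F(x,\gamma y)\Big)\,\d\nu(y)\,\d\mu(x)\ .
$$
If only $\nu$ is a geodesic current we read this as $\int_{X/\Gamma}(\int_YF\,\d\nu)\,\d\mu$, and symmetrically. If both are, it is the ordinary integral.

\begin{theo}[\sc Ghost representation]\label{theo:A}
Let each of $(X,\mu,w)$ and $(Y,\nu,v)$ be a geodesic current or an integrable current at a $\Theta$-Anosov representation $\rho_0$. Then near $\rho_0$
$$
\{\T_{w(\mu)},\T_{v(\nu)}\}=\int^*_{(X\times Y)/\Gamma}\T_{[w(x),v(y)]}\ \d\mu(x)\,\d\nu(y)\ ,
$$
and each step of the integration converges absolutely. In particular the bracket equals the Lebesgue integral over $(X\times Y)/\Gamma$ whenever the latter exists.
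\end{theo}

The statement in \cite{BL} also asserts that $\mu\otimes\nu$ is always integrable, so that the Lebesgue integral always exists. \emph{That clause is false as printed}, already on Teichm\"uller space: see Proposition \ref{pro:counter}. We prove it for \emph{tempered} currents, which are defined by a moment condition. They include the geodesic currents, the $\Gamma$-compact cyclic currents and the finite currents on pairs of intersecting geodesics considered in \cite{BL}.

\begin{theo}[\sc Poisson stability]\label{theo:B}
Let $(X_i,\mu_i,w_i)$, for $1\leq i\leq r$ and $r\geq2$, be geodesic or integrable currents. Let $(X,\mu)$ be the product of the $(X_i,\mu_i)$, and $w(x)=[w_1(x_1),[\ldots,[w_{r-1}(x_{r-1}),w_r(x_r)]\ldots]]$.
\begin{enumerate}
\item Near $\rho_0$ we have
$\{\T_{w_1(\mu_1)},\{\ldots,\{\T_{w_{r-1}(\mu_{r-1})},\T_{w_r(\mu_r)}\}\ldots\}\}=\int^*_{X/\Gamma}\T_{w(x)}\,\d\mu$.
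\item If all the currents are tempered, then $(X,\mu,w)$ is integrable and the right-hand side is $\T_{w(\mu)}$.
\item The space of germs at $\rho_0$ spanned by length functions and averaged correlation functions is stable under the Poisson bracket.
\end{enumerate}
\end{theo}

We put no bound on the number of terms of $w(x)$ in a current, so our families are more general than the \emph{natural maps} of \cite{BL}. Item (3) uses this freedom. For tempered currents, item (2) shows that it is not needed.

\bigskip
\noindent{\bf Step functions.} The proof of Theorem \ref{theo:A} occupies sections \ref{sec:step} and \ref{sec:ham}. The function $\T_G$ depends on the limit maps at finitely many points $x_k$. Its partial derivatives are nilpotent endomorphisms $A_k$ with sum zero, and $A_k$ decays exponentially towards $x_k$. It follows that
$$
\d\T_G(\alpha)=\sum_k\int_o^{x_k}\tr(A_k\,\alpha)\ .
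$$
Let $u_G$ be a step function on the circle which jumps by $A_k$ at $x_k$. Extend it radially and smooth it, to get $\hat u_G$. One integration by parts shows that $\sum_\gamma\d\hat u_{\gamma G}$ is the Hamiltonian vector field of $\T_G$. Each term is exact, so
$$
\{\T_G,\T_H\}=\sum_{\gamma\in\Gamma}\sum_k\tr\big(A_k\,u_{\gamma H}(x_k)\big)\ ,
$$
and the inner sum is $\T_{[G,\gamma H]}$. Length functions are handled by the same argument. General currents enter only at the end, by differentiating under the integral sign.

\bigskip
\noindent{\bf Relation to earlier work.} The principle of representing a differential by a twisted cycle and dualizing is Goldman's \cite{G86}. The ghost bracket, the expression of $\d\T_G$ by exponentially convergent ray integrals, the use of smooth dual forms and the use of holomorphy for averaging all come from \cite{BL}. What we add is the passage to primitives and their boundary values. With it we need no theory of uniformly hyperbolic bundles, no cohomological equation, no calculus of geodesically bounded forms or ghost intersections, and no density argument for closed geodesics or for differentials of lengths. The exchange theorems of \cite{BL} are replaced by Fubini's theorem and Lemma \ref{lem:mass}. No result of \cite{BL} is used. The outside inputs are Goldman's symplectic form and the stability of Anosov representations, both already needed to state the theorem. We do not recover the non-periodic results of \cite{BL}.

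Special cases have other proofs. Bridgeman \cite{B} treats lengths of closed curves on the Hitchin component, and Jung \cite{J} lengths of measured laminations. The product formula of Camacho-Cadena, Farre and Wienhard \cite{CFW} applies to functions of finitely many holonomies, among them correlation functions of closed geodesics. The projective ghost bracket derives from Labourie's swapping bracket \cite{L18}, and Ashley and Tee \cite{AT} determine the exact relation between the two. The Jacobi identity for the ghost bracket plays no role in our proofs. For completeness, Appendix \ref{app:jac} proves it modulo the relations that hold for all flags.

\section{Preliminary}\label{sec:prelim}

This section recalls the definitions, with the sign conventions of \cite{BL}. We fix a closed oriented surface $S=\hh/\Gamma$, the space $V=\mathbb C^N$ and a subset $\Theta$ of $\{1,\ldots,N-1\}$. Real representations are treated by complexification. The letter $C$ denotes constants which may change from line to line.

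\subsection{Geodesics and the ghost bracket}
An \emph{edge} is a pair $e=(e^-,e^+)$ of points of $\bh$. If $e^-\neq e^+$, we see $e$ as an oriented geodesic. We then let $s_e$ be the function on $\hh\cup\bh$ equal to $1/2$ on the left of $e$, to $-1/2$ on its right, and to $0$ on $e$ and at its endpoints. If $e^-=e^+$, we let $s_e=0$. The \emph{intersection number} is the antisymmetric function
\begin{equation}\label{eq:eps}
\epsilon(f,e)=s_f(e^+)-s_f(e^-)\in\{0,\pm\tfrac12,\pm1\}\ .
\end{equation}

From now on a \emph{geodesic} $g$ is an oriented geodesic with a label $\Theta_g\in\Theta$, and $\GT$ is the space of these. A \emph{configuration} of rank $n\geq2$ is an $n$-tuple of geodesics up to cyclic permutation. Let $\A_0$ be the real vector space generated by the configurations and a symbol $\one$. The \emph{ghost algebra} $\A$ is obtained by adding the geodesics as further basis vectors.

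Each configuration or geodesic has a list of edges $e$, each with a sign $\sigma_e$ and an \emph{opposite tuple} $e^*$.
\begin{itemize}
\item The \emph{visible edges} of $\lceil g_1,\ldots,g_n\rceil$ are the $g_i$, with sign $-1$ and $g_i^*=(g_i,g_{i+1},\ldots,g_{i-1},g_i)$.
\item Its \emph{ghost edges} are the $\zeta_i=(g_{i+1}^-,g_i^+)$, with sign $+1$ and $\zeta_i^*=(g_{i+1},\ldots,g_i)$.
\item A geodesic $h$ has the single edge $h$, with sign $+1$ and $h^*=(h)$.
\end{itemize}
The \emph{ghost bracket} $\A\times\A\to\A_0$ is bilinear, has $\one$ in its center, and is given on the other generators by
\begin{equation}\label{eq:ghost}
[G,H]=\sum_{e\in G,\ f\in H}\sigma_e\sigma_f\ \epsilon(f,e)\ \lceil e^*,f^*\rceil\ ,
\end{equation}
except that for two geodesics $[g,h]=\epsilon(h,g)(\lceil g,h\rceil-\Theta_g\Theta_h\one)$.

\subsection{Anosov representations and the Goldman symplectic form}
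Let $\rho_0$ be a point of the smooth symplectic part of the character variety, and $U$ a small ball around it. The points $\rho$ of a neighborhood of $\overline U$ are the holonomies of a holomorphic family of flat connections on a fixed Hermitian bundle $E$ over $S$. Given $\rho$, we identify $V$ with the parallel sections over $\hh$. An element $B$ of $\End(V)$ then has an operator norm $\|B\|_z$ at each point $z$ of $\hh$, and these norms are $\Gamma$-equivariant.

A tangent vector at $\rho$ is the class of a variation of the connection, that is, of a closed equivariant $1$-form with trace-free values in $\End(V)$. The symplectic form, the Hamiltonian vector field $Z_f$ and the Poisson bracket are defined by
$$
\bOm(\alpha,\beta)=\int_S\tr(\alpha\wedge\beta)\ ,\qquad \d f=\bOm(\,\cdot\,,Z_f)\ ,\qquad \{f,f'\}=\d f(Z_{f'})\ .
$$

The representation $\rho$ is \emph{$\Theta$-Anosov} if the following holds for all $k\in\Theta$. There are continuous equivariant \emph{limit maps} $\xi^k$ and $\xi^{N-k}$ from $\bh$ to the Grassmannians of $V$, with $V=\xi^k(g^+)\oplus\xi^{N-k}(g^-)$ for every geodesic $g$ of label $k$. Moreover $\Hom(\xi^{N-k}(g^-),\xi^k(g^+))$ is uniformly exponentially contracted along $g$. We let $\pp_g$ be the projector on the first summand along the second, and $\qq_g=1-\pp_g$. We extend $G\mapsto\T_G$ linearly to $\A_0$, with $\T_\one=1/N$.

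We assume that $\rho_0$ is $\Theta$-Anosov, and use the stability theorem \cite{L06}, \cite[Theorem 5.13]{GW}: \emph{the Anosov condition is open, and $\xi_\rho(x)$ is continuous in $(\rho,x)$}. When $x$ is the attracting point of $\gamma\in\Gamma$, the space $\xi_\rho(x)$ is the attracting subspace of $\rho(\gamma)$, and so is holomorphic in $\rho$. By density, $\xi_\rho(x)$ is holomorphic in $\rho$ for all $x$ (compare \cite[Theorem 6.1]{BCLS}).

If $U$ is small, there are positive constants $C$, $a$, $b$ such that for all $\rho\in U$ and $B\in\End(V)$
\begin{align}
\|B\|_y&\leq Ce^{b\,d(y,z)}\|B\|_z&&\text{for all $y,z\in\hh$},\tag{H1}\\
\|\pp_g\|_z&\leq C&&\text{for $z\in g$},\tag{H2}\\
\|\pp_gB\qq_g\|_y&\leq Ce^{-a\,d(y,z)}\|B\|_z&&\text{for $y$ after $z$ on $g$},\tag{H3}\\
\|\qq_gB\pp_g\|_y&\leq Ce^{-a\,d(y,z)}\|B\|_z&&\text{for $y$ before $z$ on $g$}.\tag{H4}
\end{align}
The first two follow from the compactness of the unit tangent bundle $\mathsf US$. The third is the contraction property. It is uniform on $U$ because contraction by a definite factor in a fixed time persists by continuity. The fourth is dual to the third under the trace form.

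\subsection{Currents and their functions}\label{sec:currents}

\begin{definition}[\sc Currents]
A \emph{current} is a triple $(X,\mu,w)$ of one of two kinds.
\begin{enumerate}
\item For a \emph{geodesic current}, $X=\GT$, $\mu$ is a $\Gamma$-invariant Radon measure and $w$ is the identity.
\item For a \emph{polygonal current}, $\Gamma$ acts freely on a $\sigma$-finite measure space $(X,\mu)$, preserving $\mu$ and with a measurable fundamental domain, and $w:X\to\A_0$ is measurable and equivariant. It is \emph{integrable} if, for $U$ small enough, $\int_{X/\Gamma}\sup_U|\T_{w(x)}|\,\d\mu<\infty$.
\end{enumerate}
The \emph{discrete current} of $W\in\A_0$ is given by $X=\Gamma$, the counting measure and $w(\gamma)=\gamma W$. Its averaged correlation function is $\T_W$.
\end{definition}

The $w$-cyclic currents of \cite{BL} are polygonal currents, with the same notion of integrability. There $X$ is the set $\GT^n_\star$ of tuples with at least three distinct endpoints. The center of the ideal triangle on the first three of them is an equivariant Borel map to $\hh$, which provides a fundamental domain. Signed measures are handled by linearity.

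By Cauchy's inequalities, the function $\T_{w(\mu)}$ of an integrable current is holomorphic and \emph{may be differentiated to any order under the integral sign}.

A geodesic current $\mu$ defines a flow-invariant measure on $\mathsf US\times\Theta$. The length $\Ell_\mu$ is the integral against this measure of the function $R$ defined by $\nabla_{\partial_t}\sigma=R\sigma$. Here $\partial_t$ generates the geodesic flow and $\sigma$ is a section of $\det(\im\pp)$. Only differences of lengths between nearby representations will matter. We fix a smooth compactly supported $\chi\geq0$ on $\hh$ with $\sum_\gamma\chi\circ\gamma=1$, so that $\Ell_\mu=\int_\GT\int_g\chi R\ \d t\,\d\mu(g)$.

Given $r$ currents, $(X_1\times\cdots\times X_r)/\Gamma$ projects to the product of the $X_i/\Gamma$ over the polygonal factors. The symbol $\int^*$ means that we integrate first on the fibers, then on the base. A fiber is obtained by replacing each polygonal current with a discrete one. If all factors are geodesic, we discard the tuples outside $\GT^r_\star$, where the iterated ghost bracket vanishes.

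Finally fix $\kappa>2b$. For $o\in\hh$ and $W=\lambda_0\one+\sum\lambda_iG_i$, let
$$
|W|_o=|\lambda_0|+\sum_i|\lambda_i|\exp\Big(\kappa\sum_{g\text{ visible in }G_i}d(o,g)\Big)\ .
$$

\begin{definition}[\sc Tempered currents]
A polygonal current is \emph{tempered} if the ranks occurring in $w$ are bounded and $\int_{X/\Gamma}|w(x)|_{o(x)}\,\d\mu<\infty$ for some measurable equivariant map $o:X\to\hh$. Every geodesic current is called tempered.
\end{definition}

Tempered polygonal currents are integrable, by (H1) and (H2). Discrete currents are tempered. The proof of Theorem \ref{theo:A} needs only the discrete and geodesic ones.

\part{On the hyperbolic plane}

\section{Residues and step functions}\label{sec:step}

In this section we fix $\rho$. We first rewrite the ghost bracket as the evaluation of a step function, then extend this function to $\hh$.

\subsection{Residues}
Let $G=\lceil g_1,\ldots,g_n\rceil$. Write $\pp_i=\pp_{g_i}$ and $\qq_i=\qq_{g_i}$. Let $P_i=\pp_{i-1}\cdots\pp_{i+1}$ be the product of the other projectors, with indices decreasing modulo $n$. We give weights to the edges of $G$, and to a geodesic $h$:
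$$
Q_{\zeta_i}=\pp_iP_i=P_{i+1}\pp_{i+1}\ ,\qquad Q_{g_i}=-\pp_iP_i\pp_i\ ,\qquad Q_h=\pp_h-\Theta_h/N\ .
$$
The \emph{step function} of a configuration or geodesic $H$ is $u_H=\sum_{f\in H}s_fQ_f$, defined on $\bh$. The \emph{residues} of $G$ are
$$
\pp_iP_i\qq_i\ \text{ at the point }g_i^+\ ,\qquad -\qq_iP_i\pp_i\ \text{ at the point }g_i^-\ .
$$
They are trace-free. We extend these notions linearly, giving $\one$ no edges and no residues. Thus $W\in\A_0$ has a finite list of residues $A_k$, at points $x_k$ which need not be distinct.

\begin{lemma}[\sc Residue formula]\label{lem:res}
For $W\in\A_0$ and any function $\phi:\bh\to\End(V)$,
\begin{equation}\label{eq:abel}
\sum_{e\in W}Q_e\big(\phi(e^+)-\phi(e^-)\big)=\sum_kA_k\,\phi(x_k)\ .
\end{equation}
Consequently $\sum_kA_k=0$, and for every $H\in\A$
\begin{equation}\label{eq:res}
\T_{[W,H]}=\sum_k\tr\big(A_k\,u_H(x_k)\big)\ .
\end{equation}
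\end{lemma}

\begin{proof}
We may assume $W=G$. On the left of \eqref{eq:abel}, the coefficient of $\phi(g_i^+)$ is $Q_{\zeta_i}+Q_{g_i}=\pp_iP_i\qq_i$. That of $\phi(g_i^-)$ is $-Q_{\zeta_{i-1}}-Q_{g_i}=-\qq_iP_i\pp_i$. This proves \eqref{eq:abel}, and $\phi=1$ gives $\sum A_k=0$. For $\phi=u_H$, the left-hand side is $\sum_{e,f}\epsilon(f,e)Q_eQ_f$ by \eqref{eq:eps}. Its trace is $\T_{[G,H]}$ by \eqref{eq:ghost}. When $H=h$, the scalar term of $Q_h$ contributes nothing because $\tr A_k=0$.
\end{proof}

Now choose a base point $o$ for $W$, and let $r_k$ be the unit speed ray from $o$ to $x_k$.

\begin{lemma}[\sc Exponential decay]\label{lem:decay}
We have $\sum_k\|A_k\|_{r_k(t)}\leq C|W|_o\,e^{-at}$, where $C$ depends on $W$ only through its largest rank.
\end{lemma}

\begin{proof}
Take $W=G$ and a residue $A_k$ at $g_i^\pm$. Let $d_j=d(o,g_j)$ and let $o'$ be the point of $g_i$ nearest to $o$. By (H1) and (H2), $\|P_i\|_{o'}\leq C\exp(b\sum_jd_j)$. By (H3) or (H4), we gain a factor $e^{-at}$ for $A_k$ at the point at distance $t$ from $o'$ towards $g_i^\pm$. That point is within $d_i$ of $r_k(t)$, since the distance between asymptotic rays does not increase. Moving to $r_k(t)$ costs a factor $Ce^{bd_i}$, and $2b<\kappa$.
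\end{proof}

\subsection{Smoothing}
We extend $u_W$ to $\hh\setminus\{o\}$ by making it constant on the rays from $o$. Counterclockwise along the circle, $s_e$ jumps by $1$ at $e^+$ and by $-1$ at $e^-$. So \eqref{eq:abel} gives:
\begin{equation}\label{eq:jump}
\text{$u_W$ is locally constant off the $r_k$, and jumps by $A_k$ across $r_k$ from right to left.}
\end{equation}
Jumps add up where rays coincide. When $W$ is a geodesic $h$, we instead set $u_h=s_hQ_h$ on $\hh$. Then \eqref{eq:jump} holds with the single pair $(r_1,A_1)=(h,Q_h)$. In both cases we write, for a $1$-form $\beta$ with values in $\End(V)$ and a point $z$,
$$
\oint_W\beta=\sum_k\int_{r_k}\tr(A_k\,\beta)\ ,\qquad m_W(z)=\sum_{k\,:\ d(z,r_k)\leq2}\|A_k\|_z\ .
$$
Fix a smooth kernel on $\hh$ which depends only on the distance, vanishes beyond distance $1$ and has total mass $1$. We denote by $\hat u$ the convolution of a function $u$ with it.

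\begin{lemma}[\sc Smoothing]\label{lem:smooth}
Let $W$ be a geodesic, or an element of $\A_0$ with a base point.
\begin{enumerate}
\item If $\beta$ is smooth with compact support, then $\int_\hh\tr(u_W\,\d\beta)=\oint_W\beta$.
\item On the unit ball around $z$, and for the norm $\|\cdot\|_z$, the function $\hat u_W-u_W$ is bounded almost everywhere by $Cm_W(z)$. So is each derivative of $\hat u_W$ of positive order, with $C$ depending on the order.
\item As $z$ tends to $x\in\bh$ along any geodesic, $\hat u_W(z)$ tends to $u_W(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item is Stokes' formula on the components of the complement of the $r_k$, together with \eqref{eq:jump}. The second holds because, on the ball of radius $2$ around $z$, the function $u_W$ differs almost everywhere from a constant by at most $m_W(z)$.

For the third it is enough to treat the extension of a single $s_e$, with $e^-\neq e^+$. If $x\neq e^\pm$, this extension is eventually constant on the unit ball around $z$. If $x=e^\pm$, the distance from $z$ to the line of discontinuity ending at $x$ tends to $0$. In the limit that line bisects the ball, so the average tends to $0=s_e(x)$.
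\end{proof}

\part{On closed surfaces}

\section{Hamiltonians and brackets}\label{sec:ham}

In this section we compute the differentials of our functions, then their Hamiltonian vector fields, and deduce Theorem \ref{theo:A}.

\subsection{Derivatives of correlation and length functions}

\begin{lemma}[\sc Derivatives]\label{lem:var}
Let $\alpha$ be a tangent vector at $\rho$, let $W\in\A_0$ and let $\mu$ be a geodesic current. Then
$$
\d\T_W(\alpha)=\oint_W\alpha\ ,\qquad \d\Ell_\mu(\alpha)=\int_\GT\Big(\oint_g\chi\alpha\Big)\,\d\mu(g)\ .
$$
\end{lemma}

\begin{proof}
Let $\nabla^s=\nabla+\alpha_s$ be a holomorphic family of flat connections on $E$, with $\alpha_0=0$ and derivative $\alpha$ at $s=0$. For one of the limit maps $\xi$, let $F_s(z,x)\subset E_z$ be the value at $z$ of the $\nabla^s$-parallel subbundle $\xi_s(x)$. It is equivariant, continuous in $(s,z,x)$ and holomorphic in $s$. Since $\Gamma$ acts cocompactly on $\hh\times\bh$, Cauchy's inequality shows that the derivative $\dot F(z,x)\in\Hom(\xi(x),V/\xi(x))$ is bounded for the norm at $z$. Differentiating parallel transport gives, in that space,
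\begin{equation}\label{eq:transport}
\dot F(z,x)=\dot F(o,x)-\int_o^z\alpha\ .
\end{equation}

If the image and kernel of a projector $\pp$ move with velocities represented by endomorphisms $\eta^+$ and $\eta^-$, then
\begin{equation}\label{eq:dotp}
\dot\pp=\qq\,\eta^+\pp-\pp\,\eta^-\qq\ .
\end{equation}
Computing $\T_W$ in the fiber $E_o$, we get $\d\T_W(\alpha)=\sum_k\tr(A_k\dot F(o,x_k))$. Here the limit space $\xi(x_k)$ is the image or kernel of the projector from which $A_k$ arises. The trace is well defined because $\im A_k\subset\xi(x_k)\subset\ker A_k$. By Lemma \ref{lem:decay}, $\tr(A_k\dot F(z,x_k))$ tends to $0$ along $r_k$. Thus \eqref{eq:transport} gives the first formula.

For the second, let $\pp^s$ be the field of projectors on $\mathsf US\times\Theta$, and $\pp=\pp^0$. For small $s$, $\pp$ restricts to an isomorphism $\im\pp^s\to\im\pp$, whose inverse $\iota_s$ tends uniformly to the inclusion. Since $\pp$ is $\nabla$-parallel along the flow, this isomorphism carries $\nabla^s_{\partial_t}$ to $\nabla_{\partial_t}+\pp\,\alpha_s(\partial_t)\,\iota_s$. Hence $R$ changes by $\tr(\pp\,\alpha_s(\partial_t)\,\iota_s)=s\tr(\pp\,\alpha(\partial_t))+o(s)$, uniformly. We integrate and use $\tr\alpha=0$.
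\end{proof}

\subsection{Hamiltonian vector fields}
For a tempered polygonal current, we give $w(x)$ the base point $o(x)$.

\begin{lemma}[\sc Bounded mass]\label{lem:mass}
For a tempered current, $\int_Xm_{w(x)}(z)\,\d\mu(x)$ is bounded independently of $z$.
\end{lemma}

\begin{proof}
For a geodesic current, the geodesics passing within distance $2$ of $z$ have bounded measure by cocompactness, and $\|Q_h\|_z\leq C$ for each of them. For a polygonal current the integral is $\int_{X/\Gamma}\sum_\gamma m_{w(x)}(\gamma z)\,\d\mu$. The number of points of $\Gamma z$ within distance $2$ of a unit segment is bounded. Cutting the rays into unit segments and using (H1) and Lemma \ref{lem:decay}, we get $\sum_\gamma m_W(\gamma z)\leq C|W|_o\sum_{n\geq0}e^{-an}$.
\end{proof}

\begin{proposition}[\sc Hamiltonian]\label{pro:ham}
For a tempered current, the Hamiltonian vector field of $\T_{w(\mu)}$ is the class of
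$$
Z=\int_X\d\hat u_{w(x)}\ \d\mu(x)\ .
$$
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:smooth}(2) and \ref{lem:mass}, $Z$ is a smooth closed equivariant form, and $\phi=\int_X(\hat u_{w(x)}-u_{w(x)})\,\d\mu$ is a bounded equivariant function. The form $Z$ is trace-free because the jumps $A_k$ are. For a tangent vector $\alpha$, integration by parts and Lemma \ref{lem:smooth}(1) give
\begin{align*}
\bOm(\alpha,Z)=\int_\hh\tr(\chi\alpha\wedge Z)&=\int_X\int_\hh\tr\big(\hat u_{w(x)}\,\d(\chi\alpha)\big)\,\d\mu\\
&=\int_X\Big(\oint_{w(x)}\chi\alpha\Big)\,\d\mu+\int_\hh\d\chi\wedge\tr(\phi\,\alpha)\ .
\end{align*}
The last term vanishes, since $\tr(\phi\,\alpha)$ is $\Gamma$-invariant and $\sum_\gamma\gamma^*\d\chi=0$. For a geodesic current, the other term is $\d\Ell_\mu(\alpha)$ by Lemma \ref{lem:var}. For a polygonal current, summing over $\Gamma$ removes $\chi$ and leaves $\int_{X/\Gamma}(\oint_{w(x)}\alpha)\,\d\mu$, which is $\d\T_{w(\mu)}(\alpha)$ by the same lemma.
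\end{proof}

\subsection{Proof of the Ghost Representation Theorem \ref{theo:A}}\label{sec:proof}

\mbox{}\par\smallskip
\noindent{\sc Step 1: a discrete current and a tempered current.}
Let $W\in\A_0$, and let $(Y,\nu,v)$ be tempered. Lemma \ref{lem:var} and Proposition \ref{pro:ham} give
\begin{align*}
\{\T_W,\T_{v(\nu)}\}&=\int_Y\sum_k\int_{r_k}\tr\big(A_k\,\d\hat u_{v(y)}\big)\ \d\nu(y)\\
&=\int_Y\sum_k\tr\Big(A_k\big(u_{v(y)}(x_k)-\hat u_{v(y)}(o)\big)\Big)\,\d\nu(y)=\int_Y\T_{[W,v(y)]}\ \d\nu(y)\ .
\end{align*}
The first equality uses Fubini's theorem. It applies because $\int_Y\|\d\hat u_{v(y)}\|_z\,\d\nu$ is bounded and $\|A_k\|_z$ is integrable along $r_k$. In particular all these integrals converge absolutely. The second equality is Lemma \ref{lem:smooth}(3), and the third is Lemma \ref{lem:res}.

\smallskip
\noindent{\sc Step 2: two geodesic currents.}
In the same way,
$$
\{\Ell_\mu,\Ell_\nu\}=\int_{\GT^2}\tr(Q_gQ_h)\Big(\int_g\chi\,\d\hat s_h\Big)\,\d\mu(g)\,\d\nu(h)\ .
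$$
Only geodesics meeting a fixed compact set contribute, so the convergence is absolute. Pairs outside $\GT^2_\star$ contribute nothing, since $\hat s_h$ vanishes on $h$. On $\GT^2_\star$ we sum over $\Gamma$ to remove $\chi$. By Lemma \ref{lem:smooth}(3), $\int_g\d\hat s_h=\epsilon(h,g)$. Therefore
$$
\{\Ell_\mu,\Ell_\nu\}=\int_{\GT^2_\star/\Gamma}\epsilon(h,g)\Big(\tr(\pp_g\pp_h)-\frac{\Theta_g\Theta_h}N\Big)\,\d\mu\,\d\nu=\int_{\GT^2_\star/\Gamma}\T_{[g,h]}\ \d\mu\,\d\nu\ .
$$
We record that the same unfolding gives
\begin{equation}\label{eq:finite}
\int_{\GT^2_\star/\Gamma}|\epsilon(h,g)|\,\d\mu\,\d\nu\leq\int_{\GT^2}\Big(\int_g\chi\,|\d\hat s_h|\Big)\,\d\mu\,\d\nu<\infty\ .
\end{equation}

\smallskip
\noindent{\sc Final step: averaging.}
By antisymmetry we may now assume that $\mu$ is polygonal. At $\rho$, the Poisson bracket is a bilinear form on a finite-dimensional cotangent space, and we may differentiate under the integral sign. According to whether $\nu$ is geodesic or polygonal, $\{\T_{w(\mu)},\T_{v(\nu)}\}$ is thus the absolutely convergent integral
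$$
\int_{X/\Gamma}\{\T_{w(x)},\Ell_\nu\}\,\d\mu\qquad\text{or}\qquad\int_{X/\Gamma}\int_{Y/\Gamma}\{\T_{w(x)},\T_{v(y)}\}\,\d\nu\,\d\mu\ .
$$
We apply Step 1 to the integrand, using $\nu$ in the first case and the discrete current of $v(y)$ in the second. This gives the formula. The last assertion of the theorem follows from Fubini's theorem.\qed

\section{Iterated brackets}\label{sec:iter}

In this section we prove Theorem \ref{theo:B}. The only issue is absolute convergence. We view the bracket with a current as a derivation, and show that (H1)--(H4) survive when this derivation is included in the norm.

\subsection{Hyperbolic norms}
Let $\F$ be the real unital algebra freely generated by idempotents $\pp_g$, for $g\in\GT$. The group $\Gamma$ acts on $\F$, and each $\rho\in U$ gives a morphism $B\mapsto B(\rho)$ to $\End(V)$.

A \emph{hyperbolic norm} is a family of submultiplicative seminorms $\|\cdot\|_z$ on $\F$, with $\|1\|_z=1$ and $\|\gamma B\|_{\gamma z}=\|B\|_z$, which satisfies (H1)--(H4) for some positive $C$, $a$ and $b<\kappa/2$. We ask that $\|B\|_z$ be Borel in $z$ and in the coefficients and letters of $B$. The basic example is
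$$
\|B\|^{(0)}_z=\sup_{\rho\in U}\|B(\rho)\|_z\ .
$$

Residues and step functions make sense in $\F$, and each $\hat u_W$ takes its values in a finite-dimensional subspace. Identity \eqref{eq:abel} and Lemma \ref{lem:smooth}(3) hold in $\F$. Lemmas \ref{lem:decay}, \ref{lem:smooth}(2) and \ref{lem:mass} hold for any hyperbolic norm, since their proofs use only the properties just listed.

For $H\in\A$, imitating \eqref{eq:dotp}, we define a derivation of $\F$ by
$$
D_H\pp_g=\qq_g\,u_H(g^+)\,\pp_g-\pp_g\,u_H(g^-)\,\qq_g\ .
$$
This is compatible with the relation $\pp_g^2=\pp_g$. Define $B_W$ linearly in $W\in\A_0$ by $B_{\lceil g_1,\ldots,g_n\rceil}=\pp_n\cdots\pp_1$, for any choice of the first index, and $B_\one=N^{-2}$. Then $\T_W(\rho)=\tr B_W(\rho)$. Modulo the span of commutators, the Leibniz rule and the proof of \eqref{eq:res} give
\begin{equation}\label{eq:deriv}
D_HB_W\equiv\sum_kA_k\,u_H(x_k)\equiv B_{[W,H]}\ .
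\end{equation}

\begin{lemma}[\sc Derived norm]\label{lem:derived}
Let $\|\cdot\|$ be a hyperbolic norm and $(X,\mu,w)$ a tempered current. Put $\delta_{x,z}B=D_{w(x)}B-[\hat u_{w(x)}(z),B]$, where the bracket is the commutator. Then
$$
\|B\|'_z=\|B\|_z+\int_X\|\delta_{x,z}B\|_z\ \d\mu(x)
$$
is a hyperbolic norm.
\end{lemma}

\begin{proof}
We drop $x$ from the notation. Equivariance and measurability are clear. Submultiplicativity holds because $\delta_z$ is a derivation. Finiteness will follow from (H1) and (H2). Recall that $\int_X\|\d\hat u\|_z\,\d\mu\leq C$ for all $z$.

For $z\in g$, Lemma \ref{lem:smooth}(3) gives
$$
\delta_z\pp_g=\int_z^{g^+}\qq_g\,\d\hat u\ \pp_g-\int_z^{g^-}\pp_g\,\d\hat u\ \qq_g\ .
$$
By (H4) and (H3), $\int_X\|\delta_z\pp_g\|_z\,\d\mu\leq C\int_0^\infty e^{-at}\,\d t$. This proves (H2) for $\|\cdot\|'$.

The three other inequalities have the form $\|\pi B\pi'\|_y\leq Ce^{\lambda\ell}\|B\|_z$. Here $\ell=d(y,z)$, and $(\pi,\pi',\lambda)$ is $(1,1,b)$, $(\pp_g,\qq_g,-a)$ or $(\qq_g,\pp_g,-a)$. Let $A=\pi B\pi'$, so that $\|A\|'_z\leq C\|B\|'_z$. The Leibniz rule applied to $A=\pi A\pi'$ gives
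$$
\delta_yA=(\delta_y\pi)A+A(\delta_y\pi')+\pi(\delta_zA)\pi'-\int_z^y\pi\,[\d\hat u,A]\,\pi'\ .
$$
We take norms at $y$ and integrate over $X$. The first two terms contribute at most $C\|A\|_y\leq Ce^{\lambda\ell}\|B\|_z$. The third contributes at most $Ce^{\lambda\ell}\|A\|'_z$. For the fourth, at a point $t$ of the segment $[z,y]$ we have
$$
\|\pi\,[\d\hat u_t,A]\,\pi'\|_y\leq Ce^{\lambda d(t,y)}\|\d\hat u\|_t\,\|A\|_t\leq Ce^{\lambda\ell}\|\d\hat u\|_t\,\|B\|_z\ .
$$
Altogether $\|A\|'_y\leq C(1+\ell)e^{\lambda\ell}\|B\|'_z$. We absorb the factor $1+\ell$ by increasing $\lambda$ slightly, keeping $a>0$ and $b<\kappa/2$.
\end{proof}

\subsection{Proof of the Poisson Stability Theorem \ref{theo:B}}

We begin with (2). We may assume that the last current is polygonal. Indeed, if exactly one of the last two is polygonal, we use antisymmetry. If both are geodesic, we replace them by the single current $(\GT^2_\star,\mu_{r-1}\otimes\mu_r,[\,\cdot\,,\cdot\,])$. It is tempered by \eqref{eq:finite}, because two geodesics with $\epsilon\neq0$ pass within distance $1$ of a common point.

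Let $\|\cdot\|^{(i)}$ be derived from $\|\cdot\|^{(i-1)}$ using the $i$th current. Put
$$
\tau_0(B)=\sup_{\rho\in U}|\tr B(\rho)|\ ,\qquad\tau_i(B)=\int_{X_i}\tau_{i-1}\big(D_{w_i(x)}B\big)\,\d\mu_i(x)\ .
$$
Derivations preserve the span of commutators, so $\tau_i(B)$ depends only on $B$ modulo that span. We may therefore replace $D_{w_i(x)}$ by $\delta_{x,z}$ in the definition of $\tau_i$. By induction $\tau_i(B)\leq N\|B\|^{(i)}_z$ for every $z$. By \eqref{eq:deriv}, and then by (H1) and (H2) for $\|\cdot\|^{(r-1)}$,
$$
\int_{X/\Gamma}\sup_U|\T_{w(x)}|\,\d\mu=\int_{X_r/\Gamma}\tau_{r-1}\big(B_{w_r(x)}\big)\,\d\mu_r\leq C\int_{X_r/\Gamma}|w_r(x)|_{o(x)}\,\d\mu_r<\infty\ .
$$
So $(X,\mu,w)$ is integrable. The iterated Poisson bracket equals $\T_{w(\mu)}$ by Theorem \ref{theo:A} and induction on $r$.

For (1), let $K\subset U$ be a closed ball around $\rho_0$. By Cauchy's inequalities, the iterated Poisson bracket is a bounded multilinear map from bounded holomorphic functions on $U$ to $C^0(K)$. It thus commutes with the integrals over the polygonal $X_i/\Gamma$. This reduces (1) to discrete and geodesic currents, which we have just treated.

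For (3), let $\mathcal H$ be the closure of $\{\T_W\mid W\in\A_0\}$ in $C^0(K)$. Both steps of the integral in (1) converge absolutely in $C^0(K)$, so the bracket lies in $\mathcal H$. Any element of $\mathcal H$ is the sum of a series $\sum_n\T_{W_n}$ with $\sum_n\sup_K|\T_{W_n}|<\infty$. This is the averaged correlation function of an integrable current on $\Gamma\times\mathbb N$.\qed

\part{Addendum}
\appendix

\section{A divergent integral}

We show that $\int^*$ cannot be replaced by a Lebesgue integral in Theorem \ref{theo:A}.

\begin{proposition}[\sc Failure of absolute convergence]\label{pro:counter}
Let $N=2$, and let $\rho_0$ be a lift of the holonomy of $S$. There exist an integrable cyclic current $\mu$ on $\GT^4_\star$ and a geodesic current $\nu$ such that
$$
\int_{(\GT^4_\star\times\GT)/\Gamma}|\T_{[G,h]}(\rho_0)|\ \d\mu(G)\,\d\nu(h)=\infty\ .
$$
\end{proposition}

\begin{proof}
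Let $c$ be the axis of a nontrivial $\gamma\in\Gamma$, and let $y\neq c^\pm$ be a point of $\bh$. Put $g=(y,c^+)$, $k=(y,c^-)$ and
$$
G_n=\lceil g,\ \gamma^nk,\ g,\ \gamma^{-n}k\rceil\ .
$$
For any Anosov $\rho$, let $v_\pm$ span $\xi^1(c^\pm)$, with $\rho(\gamma)v_\pm=\lambda_\pm v_\pm$. Let $\eta$ be a linear form with kernel $\xi^1(y)$, and $\eta_n=\eta\circ\rho(\gamma)^{-n}$. Then
$$
\tr(\pp_g\pp_{\gamma^nk})=\frac{\eta(v_-)\,\eta_n(v_+)}{\eta(v_+)\,\eta_n(v_-)}=\Big(\frac{\lambda_-}{\lambda_+}\Big)^n\ .
$$
As $\pp_g$ has rank one, $\T_{G_n}=\tr(\pp_g\pp_{\gamma^nk})\tr(\pp_g\pp_{\gamma^{-n}k})$ is identically $1$. Let $\mu$ be the cyclic symmetrization of $\sum_{n\geq1}n^{-2}\sum_{\gamma'\in\Gamma}\delta_{\gamma'G_n}$. It is integrable at every Anosov representation. It is also locally finite, since $g$ and $\gamma^{-n}k$ have no common endpoint and their distance tends to infinity.

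Axes are dense among geodesics, so some axis $h$ crosses $c$ at an angle $\vartheta\neq\pi/2$. Let $\nu$ be the counting measure on the orbit of $h$. When $j$ and $n-j$ are large, $\gamma^jh$ separates $\{c^-,\gamma^{-n}y,y\}$ from $\{\gamma^ny,c^+\}$. The edges of $G_n$ that it meets are then $g$ (twice), $\gamma^nk$ and the ghost edge $\zeta=(\gamma^{-n}y,c^+)$. The projectors have rank one and $\T_{G_n}=1$, so $Q_e=\sigma_e\pp_e$ for each edge $e$ of $G_n$. Hence
$$
\T_{[G_n,\gamma^jh]}=\epsilon(h,c)\,\tr\big(\pp_{\gamma^jh}\,(-2\pp_g+\pp_{\gamma^nk}+\pp_\zeta)\big)\ .
$$
Translate by $\gamma^{-j}$, and let $j$ and $n-j$ tend to infinity. The translates of $g$ and $\zeta$ tend to $c$, and those of $\gamma^nk$ tend to the reversed geodesic $\bar c$. At $\rho_0$ the trace therefore tends to $\tr(\pp_h(\pp_{\bar c}-\pp_c))=-\cos\vartheta\neq0$. Thus $\sum_j|\T_{[G_n,\gamma^jh]}(\rho_0)|\geq\frac n2|\cos\vartheta|-C$. After multiplication by $n^{-2}$, the sum over $n$ diverges.
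\end{proof}

\section{The Jacobi identity}\label{app:jac}

We explain in what sense the ghost bracket is a Lie bracket. It is not one on $\A$ itself in degenerate cases \cite{BL,AT}. The computation below is the usual one for quasi-Poisson fusion \cite{AKM}; compare \cite{FR,N}.

Attach a variable $k_x\in\mathsf{SL}(V)$ to each $x\in\bh$. For a geodesic $g$, take the first $\Theta_g$ columns of $k_{g^+}$ and the first $N-\Theta_g$ columns of $k_{g^-}$. Generically they span the image and kernel of a projector $\pp_g$. Let $f_g$ be a logarithm of their determinant. For $W\in\A_0$, let $f_W$ be the rational function given by the formula for $\T_W$. Let $\mathcal I=\{W\in\A_0\mid f_W=0\}$. The limit spaces at a point are nested, by continuity from attracting fixed points. So $\T_W=0$ for $W\in\mathcal I$.

\begin{proposition}[\sc Jacobi identity]
The subspace $\mathcal I$ is an ideal, and $\A/\mathcal I$ is a Lie algebra. Its symmetric algebra is therefore a Poisson algebra.
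\end{proposition}

\begin{proof}
For a function $f$ of finitely many $k_x$, let $A_x(f)\in\mathfrak{sl}(V)$ be its gradient, for the trace form, under left multiplication of $k_x$. By \eqref{eq:dotp}, $A_x(f_G)$ is the sum of the residues of $G$ at $x$. Also $A_{g^\pm}(f_g)=\pm Q_g$. In both cases $\sum_xA_x=0$, and $A_x$ preserves the full flag defined by the columns of $k_x$.

Cut the circle at a point not involved, order it counterclockwise, and put $c_{xy}=\frac12\operatorname{sign}(x-y)$. Up to a constant, $u_H(x)=\sum_yc_{xy}A_y(f_H)$. By \eqref{eq:res}, or directly for two geodesics,
$$
f_{[G,H]}=\langle f_G,f_H\rangle\ ,\qquad\text{where}\quad\langle f,f'\rangle=\sum_{x,y}c_{xy}\tr\big(A_x(f)A_y(f')\big)\ .
$$
So $\mathcal I$ is an ideal. Let $f,f',f''$ be the functions of three generators, with gradients $A,A',A''$. In the cyclic sum of $\langle\langle f,f'\rangle,f''\rangle$, the second derivatives combine into commutators of right-invariant vector fields. What remains is
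$$
\sum_{x,y,z}(c_{xy}c_{xz}+c_{yz}c_{yx}+c_{zx}c_{zy})\,\tr\big(A_x[A'_y,A''_z]\big)\ .
$$
The coefficient is $1/4$ unless $x=y=z$. In that case the trace vanishes, because the three matrices preserve a common full flag. The sum is thus $\frac14\sum_{x,y,z}\tr(A_x[A'_y,A''_z])$, which is zero since $\sum_xA_x=0$.
\end{proof}

\end{document}
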